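\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,amsfonts,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\CP}{\mathbb{CP}^2}
\newcommand{\CPb}{\overline{\mathbb{CP}}{}^2}

\begin{document}
\sloppy

\title{The fiber genus of Morse $2$--functions detects exotic $4$--manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The fiber genus of a closed, oriented $4$--manifold is the least $g$ for which some generic map to a surface has all its fiber components of genus at most $g$. We show that this invariant depends on the smooth structure, by an unbounded amount. There is a constant $g_0$ and, for every $g$, a pair of homeomorphic closed $4$--manifolds such that the first has a fiber-connected, indefinite Morse $2$--function with fibers of genus at most $g_0$, while every Morse $2$--function on the second, to any surface and in any homotopy class, has a fiber component of genus greater than $g$. All of these pairs are finite covers of a single pair.
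\end{abstract}

Let $X$ be a closed, connected, oriented, smooth $4$--manifold. A {\it Morse $2$--function} on $X$ is a generic smooth map $f$ from $X$ to a surface. Its critical points are folds $(t,\pm x^2\pm y^2\pm z^2)$ and cusps $(t,x^3-tx\pm y^2\pm z^2)$, and each fiber contains at most two of them. It is {\it indefinite} if the three signs at a fold are never all equal, and {\it fiber-connected} if all its fibers are connected. Gay and Kirby \cite{GK1,GK2} proved existence and uniqueness theorems for such functions, with the aim of extracting smooth invariants from them.

The model lies one dimension down. The level sets of a Morse function on a $3$--manifold are surfaces, and asking how small their genus can be leads to the Heegaard genus and its relatives. The regular fibers of a Morse $2$--function on $X$ are also surfaces, so we can ask the same question. Call the largest genus of a component of a regular fiber the {\it fiber genus} of $f$. Let $w(X)$ be the least fiber genus of any Morse $2$--function from $X$ to any surface. There is no restriction here on the homotopy class, on the number or type of the folds, or on the number of components of a fiber. With this much freedom one might expect $w$ to see little beyond the homotopy type. Our main result says otherwise.

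\begin{theorem}\label{T:Main}
There is a constant $g_0$ with the following property. For every $g$ there are homeomorphic closed, oriented, smooth $4$--manifolds $X$ and $X'$ such that $X$ has a fiber-connected, indefinite Morse $2$--function to $S^2$ of fiber genus at most $g_0$, and $w(X')>g$.
\end{theorem}

So no function of $w(X)$ bounds $w$ on the manifolds homeomorphic to $X$. The theorem has two halves.

\begin{theorem}[Small fibers]\label{T:Small}
There is a constant $g_0$ such that, for every closed, connected, oriented $3$--manifold $M$ and all $p,q\geq 0$, the manifold $(M\times S^1)\# p\CP\# q\CPb$ has a fiber-connected, indefinite Morse $2$--function to $S^2$ of fiber genus at most $g_0$.
\end{theorem}

\begin{theorem}[Large fibers]\label{T:Large}
There are a closed hyperbolic $3$--manifold $M_0$ and a symplectic $4$--manifold $X_0'$, homeomorphic to $(M_0\times S^1)\# p\CP\# q\CPb$ for some $p$ and $q$, with the following property. For a finite cover $M\to M_0$, let $X'_M$ be the cover of $X'_0$ with fundamental group $\pi_1(M)\times\Z$. Then $w(X'_M)$ tends to infinity with the injectivity radius of $M$.
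\end{theorem}

If $M\to M_0$ has degree $d$, then $X'_M$ is homeomorphic to $(M\times S^1)\# dp\CP\# dq\CPb$. Covers of arbitrarily large injectivity radius exist because $\pi_1(M_0)$ is residually finite. Thus Theorem~\ref{T:Main} follows from the other two.

The closest earlier work is that of Baykur \cite{Baykur} on the genus of simplified broken Lefschetz fibrations, which have at most one fold circle. He showed that this genus separates certain exotic manifolds from the standard ones, and that it is unbounded within a homeomorphism type once the homology class of the fiber is prescribed. Kalm\'ar and Stipsicz \cite{KS} distinguished compact exotic pairs by the singular sets of their stable maps. In the other direction, Islambouli and Naylor \cite{IN} found multisections of genus $3$ on all the elliptic surfaces $E(n)_{p,q}$, so infinite exotic families can have uniformly small fibers. Gromov \cite{Gromov} proved many lower bounds for the topology of the fibers of arbitrary generic maps. These come from the homotopy type, and so cannot separate $X$ from $X'$.

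The difficulty in Theorem~\ref{T:Large} is that the fibers may all be null-homologous, and the adjunction inequality says nothing about such surfaces. We show that some fiber becomes homologically essential in a covering space (Theorem~\ref{T:Essential}), and that there it must cross many members of a fixed family of surfaces, which we call walls (Lemma~\ref{L:Neck}). The manifold $X_0'$ is built so that each crossing forces a handle on a smooth surface.

\medskip
\textbf{Proof of Theorem~\ref{T:Small}:} Let $h\colon S^3\to S^2$ be the Hopf map. Choose finitely many disjoint small disks, transverse to the Hopf circles, whose interiors together meet every circle. Join them by transverse bands into one disk and thicken it. This gives a box $[-3,3]^3\subset S^3$, with coordinates $(x,y,t)$, in which the $t$--lines are arcs of Hopf circles and $h$ maps the square $\{|x|,|y|<1,\ t=0\}$ onto $S^2$. Let $k$ be the greatest number of arcs in which a Hopf circle meets the box. Nothing so far depends on $M$.

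By Hilden \cite{Hilden} and Montesinos \cite{Montesinos}, $M$ is a simple $3$--fold cover of $S^3$ branched over a link $L$. Move $L$ so that it meets the box in the two arcs $\{y=0,\ t=\pm1\}$, with meridians sent to different transpositions, and so that $h$ immerses the rest of $L$ with only double points. Now push $L$ sideways, in a direction which projects transversely to $h(L)$, to get an isotopy $L_s$, $s\in[-1,1]$. Inside the box the arcs become $y=\pm s\,r(x)$, where $0<r\leq2$, $r=2$ for $|x|\leq1$, and $r$ is very small near $|x|=3$. Outside the box the motion is very small. The resulting map $L\times[-1,1]\to S^2$ is an immersion with at most $2k+2$ points in each fiber.

Regard $h$ as a torus bundle $S^3\times S^1\to S^2$, and let
$$J=\bigcup_\theta L_{\sin\theta}\times\{\theta\}\subset S^3\times S^1.$$
The map $h|_J$ has only folds. After a small isotopy of $J$ it is generic and has at most $8k+8$ points in each fiber. Since $J$ is isotopic to $L\times S^1$, the manifold $M\times S^1$ is a simple $3$--fold cover of $S^3\times S^1$ branched over $J$. Let $f$ be the composite of this covering with $h$.

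Near the branch locus $f(u,z)=h(u,z^2)$, where $u\in J$ and $z\in\mathbb C$. So the critical points of $f$ correspond to those of $h|_J$. At such a point the Morse lemma with parameters gives the local form $(u_1,u_2^2+\operatorname{Re}z^2)$, because $h$ is a submersion. Thus $f$ is an indefinite Morse $2$--function.

Each torus fiber of $h$ contains an annulus $\{(x,y)\}\times[-3,3]\times S^1$ with $|x|,|y|<1$, and $J$ crosses this annulus transversely near both $t=1$ and $t=-1$. The monodromy over the torus therefore contains two different transpositions, so every fiber of $f$ is connected. A regular fiber is a simple cover of a torus with at most $8k+8$ branch points, and has genus at most $4k+5$.

Finally blow up $p+q$ points in distinct regular fibers, using local complex coordinates of the appropriate orientation at each. This creates Lefschetz singularities of both chiralities. Each can be replaced by a small triangle of indefinite folds \cite{Lekili}. The fibers stay connected, and their genus goes up by one inside the triangle. The triangles are disjoint, so we may take $g_0=4k+6$.
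$\Box$

\medskip
The rest of the paper proves Theorem~\ref{T:Large}. We begin with the only step that involves Morse $2$--functions. For a subgroup $F$ of $\pi_1(M)$, write $M_F$ for the corresponding cover of $M$.

\begin{theorem}[Essential fibers]\label{T:Essential}
Let $M$ be a closed, oriented, aspherical $3$--manifold such that every subgroup of $\pi_1(M)$ generated by $6g+2$ elements is free. Let $\rho\colon X\to M\times S^1$ have nonzero degree, and let $f$ be a Morse $2$--function on $X$ of fiber genus at most $g$. Then there is a component $\Sigma$ of a regular fiber such that, if $F$ is the image of $\pi_1(\Sigma)$ in $\pi_1(M)$, the lift $\Sigma\to M_F\times S^1$ of $\rho$ represents $\gamma\times[S^1]$ for some nonzero $\gamma\in H_1(F)$.
\end{theorem}

The proof is a filling argument of the kind used by Gromov \cite{Gromov}, in which a cycle counts as small if its fundamental group has free image in $\pi_1(M)$.

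\medskip
\textbf{Proof:} A component of any fiber of $f$ is either a point, or is obtained from a closed surface with at most three components by identifying at most two pairs of points. Each of these closed surfaces, less some disks, embeds in a regular fiber, and so has genus at most $g$. Hence the fundamental group of the component has at most $6g+2$ generators. The component is a neighborhood deformation retract. So every point of the target has a neighborhood over which each component of the preimage has free image in $\pi_1(M)$.

Triangulate the target so that each triangle lies in such a neighborhood, the vertices are regular values, and the edges are transverse to $f$. A {\it piece} is a component of the preimage of a vertex, an edge or a triangle. Pieces are manifolds with corners, of dimension $2$, $3$ or $4$. Orient them, using the orientation of $X$ in dimension $4$, and choose fundamental chains with
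$$\partial[A]=\sum_{A'}\epsilon(A,A')[A'].$$
Here $A'$ runs over the pieces in $\partial A$ of one lower dimension, and $\epsilon(A,A')=\pm1$.

The image $F_A$ of $\pi_1(A)$ in $\pi_1(M)$ is free, and $\rho|_A$ lifts to $K_A=M_{F_A}\times S^1$. This space is homotopy equivalent to a graph times a circle. So $H_2(K_A)=H_1(F_A)\times[S^1]$ and $H_3(K_A)=H_4(K_A)=0$. For $A'\subset A$ there is a unique map $K_{A'}\to K_A$ over $M\times S^1$ which is compatible with the lifts. By uniqueness these maps compose correctly, and we use them to push chains forward.

Suppose that every $2$--dimensional piece $A$ is null-homologous in $K_A$. We then choose chains $b_A$ in $K_A$, by induction on dimension, with
$$\partial b_A=[A]-\sum_{A'}\epsilon(A,A')\,b_{A'}.$$
In dimension $2$ this is the supposition. In dimensions $3$ and $4$ the right side is a cycle, because $\partial\partial[A]=0$, and so it is a boundary. Add these equations over the $4$--dimensional pieces, in $M\times S^1$. Each $3$--dimensional piece occurs twice with opposite signs, so $\rho_*[X]=0$. This contradicts the hypothesis on the degree.
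$\Box$

\medskip
Next we describe $M_0$. It is a branched cover of the $3$--torus, of a type going back to Thurston and used in a wider setting by Brady \cite{Brady}. In $T^3=\R^3/\Z^3$ consider the three disjoint circles, or {\it axes},
$$\{y=0,\ z=\tfrac12\},\qquad\{z=0,\ x=\tfrac12\},\qquad\{x=0,\ y=\tfrac12\}.$$
Let $O\to T^2$ be the cover with quaternion group, which is branched over one point with all local degrees $2$. Pull it back by the three coordinate projections $T^3\to T^2$, each translated so as to send its axis to the branch point. Let $M_0$ be a component of the fiber product of these three covers. It is a closed, oriented $3$--manifold, covering $T^3$ with local degree $2$ over all three axes, and it comes with three maps $\pi_x,\pi_y,\pi_z\colon M_0\to O$.

A {\it wall} is a component of the preimage of one of the six tori $x=\pm\frac14$, $y=\pm\frac14$, $z=\pm\frac14$. Walls are closed, embedded, two-sided surfaces. We use the same word in finite covers of $M_0$, and call a lift of a wall to the universal cover a {\it plane}.

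Cut $T^3$ into eight cubes of side $\frac12$ and lift them to $M_0$. The link of a vertex is the suspension of a $4$--gon or an $8$--gon. So the universal cover is a CAT(0) cube complex, and the planes are its hyperplanes. In particular they are convex and bound convex half-spaces.

This complex contains no flat. Indeed, in the link of a singular point every closed geodesic of length $2\pi$ passes through both poles, so a flat which meets a singular line contains it. A flat would therefore contain a half-plane, or a strip between two singular lines, mapping isometrically to $\R^3$ with interior disjoint from the lifted axes. A half-plane meets some axis transverse to it. A strip between two $x$--axes meets a $y$-- or $z$--axis, since these project to a square grid in the $(y,z)$--plane with one $x$--axis in each square. The other directions are symmetric. By the flat plane theorem \cite{BH}, $\pi_1(M_0)$ is word hyperbolic, and by geometrization \cite{Geom} $M_0$ is a hyperbolic manifold.

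Identify the universal cover with $\HH^3$. Two distinct points at infinity are joined by a CAT(0) geodesic, which crosses infinitely many planes. The closure of a plane which it crosses contains neither endpoint, by convexity, so each of these planes separates the two points. Separation is an open condition, and the unit tangent bundle of $M_0$ is compact. This gives the following.

\begin{itemize}
\item[$(*)$] For each $r$ there is an angle $\eta>0$ such that, for every unit tangent vector $v$ of $\HH^3$, there are $r+1$ planes each separating the points at infinity seen within angle $\eta$ of $v$ from those seen within angle $\eta$ of $-v$.
\end{itemize}

\begin{lemma}\label{L:Neck}
Given $k$ and $r$, the following holds for every finite cover $M$ of $M_0$ with sufficiently large injectivity radius. Every subgroup $F$ of $\pi_1(M)$ generated by $k$ elements is free. If $\gamma\in H_1(F)$ is nonzero, then there are a quasiconvex subgroup $F^+$ of $\pi_1(M)$ containing $F$, and planes $\Pi_0,\dots,\Pi_r$ which project homeomorphically to distinct, properly embedded planes in $\HH^3/F^+$, each having nonzero intersection number with $\gamma$.
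\end{lemma}

\textbf{Proof:} Kapovich and Weidmann \cite{KW} proved that a group generated by a given number of isometries of $\HH^3$ is free and convex cocompact, provided that all its nontrivial elements have sufficiently large translation length. We may assume this applies to subgroups of $\pi_1(M)$ with $k+2$ generators.

Pairs of fixed points of elements of $\pi_1(M)$ are dense in $S^2\times S^2$. Choose two elements whose four fixed points lie in a small disk in the domain of discontinuity of $F$, and not on a circle. By Klein combination, $F$ and high powers of these elements generate a free product $F^+=F*\Z*\Z$. The class $\gamma$ is nonzero in $H_1(F^+)$, and the limit set $\Lambda$ of $F^+$ is a Cantor set not contained in a circle. Let $\tilde C$ be its convex hull. Then $C=\tilde C/F^+$ is a handlebody of genus at most $k+2$, and $\partial C$ with its path metric is a hyperbolic surface \cite{EM}.

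Fix a small $\epsilon>0$, depending only on $r$, and cut $\partial C$ along its simple closed geodesics of length less than $\epsilon$. The thick parts of $\partial C$ have diameter bounded in terms of $k$ and $\epsilon$. So the fundamental group of each complementary component is generated by loops of bounded length. If the injectivity radius is large, these loops are null-homotopic in $C$. Now $\gamma$ is the image of a class in $H_1(\partial C)$. That class is not carried by the complementary components, so it has nonzero intersection number with one of the short geodesics. This geodesic is null-homotopic in $C$. Lift it to $\tilde C$ and cone it to one of its points $x$. We get a singular disk $\Delta\subset\tilde C$, lying within $\epsilon$ of $x$, whose image in $C$ has nonzero intersection number with $\gamma$.

The space of ends of $\tilde C$ is $\Lambda$. So $H_2(\tilde C,\partial\tilde C)=H^1_c(\tilde C)$ is the group of locally constant functions $\Lambda\to\Z$ modulo constants. Let $\phi$ be the function given by $\Delta$; it is not constant. If $\phi(\xi)\neq\phi(\xi')$, then the geodesic from $\xi$ to $\xi'$ meets $\Delta$. For small $\epsilon$ the angle at $x$ between $\xi$ and $\xi'$ then exceeds $\pi-\eta/2$, where $\eta<\pi/2$ is given by $(*)$. Three directions cannot be pairwise so far apart. Hence $\phi$ takes just two values, on sets $\Lambda_+$ and $\Lambda_-$. If $v$ points from $x$ to a point of $\Lambda_+$, then $\Lambda_\pm$ is seen within angle $\eta$ of $\pm v$.

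Let $\Pi_0,\dots,\Pi_r$ be the planes which $(*)$ gives for $v$. Each separates $\Lambda_+$ from $\Lambda_-$. So it meets $\tilde C$ in a compact set, and the class of $\Delta$ is a multiple of the class which it defines. Its image in $C$ therefore has nonzero intersection number with $\gamma$.

An element of $F^+$ taking $\Pi_i$ to $\Pi_j$ preserves the partition of $\Lambda$, so its square preserves both $\Lambda_+$ and $\Lambda_-$. These are disjoint infinite compact sets, whereas a nontrivial element attracts all but one point of $\Lambda$ to a single point. So the element is trivial. The planes thus have trivial stabilizers and distinct images in $\HH^3/F^+$. The images are properly embedded because they are components of the preimages of walls.
$\Box$

\medskip
Now we construct $X'_0$. Let $\sigma$ be an area form on $O$, and on $M_0$ put
$$\alpha=dx+dy+dz,\qquad\beta=\pi_x^*\sigma+\pi_y^*\sigma+\pi_z^*\sigma,$$
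with the three coordinate tori oriented cyclically. Then $\alpha\wedge\beta$ is the sum of $dx\wedge\pi_x^*\sigma$ and two similar terms. The first term is nonnegative and vanishes only over the $y$-- and $z$--axes, and likewise for the others. So $\alpha\wedge\beta>0$, and $d\theta\wedge\alpha+\beta$ is a symplectic form on $M_0\times S^1$. On a wall $x=\pm\frac14$, which misses the $y$-- and $z$--axes, $\beta$ restricts to the area form $\pi_x^*\sigma$. Place the walls of the three types at three different values of $\theta$. They become disjoint symplectic surfaces $S$ with product neighborhoods $S\times D^2$.

We will replace each $S\times D^2$ by a manifold $Z$, built in three steps. The tool is Gompf's symplectic sum \cite{Gompf}. After rescaling one form, two symplectic $4$--manifolds may be summed along symplectic surfaces of equal genus and square zero, using any framings. The second step is a version of his method for killing a loop.

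\begin{enumerate}
\item Fix $n\geq2$, to be chosen later. Let $V$ be the complement of a neighborhood of a regular fiber in the blown up elliptic surface $E(n)\#\CPb$. It is simply connected. So replacing a neighborhood of a torus by $V$ divides the fundamental group by the normal closure of the group of the torus.

\item Give $T^4$ coordinates $(a,l,u,v)$ and the symplectic form
$$da\wedge(dl+du+dv)+du\wedge dv+dv\wedge dl+dl\wedge du.$$
The tori $\{u=v=0\}$, $\{l=0,\ v=\frac12\}$ and $\{l=u=\frac12\}$ are disjoint and symplectic. Remove a neighborhood of the first, and replace neighborhoods of the other two by copies of $V$. Call the result $Y$. Then $\pi_1(Y)=\Z$, generated by the $l$--circle. The $a$--circle and the meridian of the first torus are null-homotopic in $Y$.

\item Let $P$ be a closed surface of genus $2$. It contains two disjoint punctured tori $P_1$ and $P_2$, each with flat coordinates $(a,b)$ and coordinate circles $a_i,b_i$. In $S$ choose a nonseparating annulus $U$, with flat coordinates and two parallel core circles $l$ and $l'$. In $S\times P$, replace neighborhoods of the four disjoint tori $l\times a_i$ and $l'\times b_i$ by copies of $Y$. Match the $l$--circle of $Y$ with $l$ or $l'$, and the $a$--circle with $a_i$ or $b_i$. Call the result $\hat Z$. Choose a disk $D^2\subset P-(P_1\cup P_2)$, and let $Z$ be the complement of the interior of $S\times D^2$ in $\hat Z$.
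\end{enumerate}

The manifold $\hat Z$ has two symplectic forms, obtained by a change of sign as in \cite{MT,Smith}. Let $\omega_0$ be a sum of area forms on $S$ and $P$ which are constant in the flat coordinates. Let $\lambda$ be a product of closed $1$--forms on $P$ and $S$ which equals $(da+db)\wedge dl$ on each $U\times P_i$. For small $\delta>0$ the forms
$$\omega_\pm=\pm\omega_0+\delta\lambda$$
are symplectic, give the same orientation, and restrict to the same area forms on the four tori. Near the tori they have constant coefficients. So we may change $\omega_-$ by an isotopy which is linear near the tori and fixes them, and arrange that the two forms agree there. The sum then gives symplectic forms on $\hat Z$, still called $\omega_\pm$, which agree on the copies of $Y$. The surface $S\times 0\subset S\times D^2$ is symplectic for $\omega_+$.

We need to compare their Chern classes. Choose vector fields on $S$ and $P$, with nondegenerate zeros, which are coordinate fields on $U$ and on $P_1\cup P_2$. Their wedge product is a section of the determinant line of $S\times P$. Its zero cycle $\Theta$ is a signed sum of {\it vertical} surfaces $\{s\}\times P$ with $s\notin U$, and {\it horizontal} surfaces $S\times\{y\}$ with $y\notin P_1\cup P_2\cup D^2$. The horizontal ones have total multiplicity $\chi(P)=-2$. The form $\omega_\pm$ is joined to $\pm\omega_0$ through symplectic forms which are constant near the tori. So its first Chern class, relative to the constant trivialization there, is dual to $\pm\Theta$. Hence, as a class on $\hat Z$ relative to the copies of $Y$,
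\begin{equation}\label{E:Chern}
c_1(\omega_+)-c_1(\omega_-)\ \text{ is Poincar\'e dual to }\ 2\Theta.
\end{equation}

Define $X'_0$ to be the symplectic sum of $M_0\times S^1$ with one manifold $(\hat Z,\omega_+)$ for each wall. That is, each $S\times D^2$ is replaced by its $Z$.

Since the curves $a_i$ and $b_i$ have been killed, $\pi_1(Z)=\pi_1(S)$. The projection to $S$ extends over each copy of $Y$ by a map into $U$. It can be taken constant on each copy of $V$, as $V$ is simply connected. We call these constant values the {\it marked points} of $S$. Adding a map to $D^2$, we obtain a map $Z\to S\times D^2$ which is the identity on the boundary. These maps combine to give a degree one map
$$\rho\colon X'_0\to M_0\times S^1,$$
which is an isomorphism on $\pi_1$ by van Kampen's theorem.

\begin{lemma}\label{L:Homeo}
If $n$ is large, then $X'_0$ is homeomorphic to $(M_0\times S^1)\# p\CP\# q\CPb$ for some $p$ and $q$, by a homeomorphism inducing $\rho_*$ on $\pi_1$.
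\end{lemma}

\textbf{Proof:} A compact, simply connected $4$--manifold with boundary $T^3$ has second homology $H_2(T^3)\oplus H$, where the intersection form on $H$ is unimodular. For $V$ the Euler characteristic is $12n+1$ and the signature is $-8n-1$. So $H$ has $b^+=2n-2$ and $b^-=10n-1$. It is odd and indefinite, hence diagonal.

Let $V^*$ be the result of surgery on two circles generating $\pi_1(T^2\times D^2)$. It is simply connected with Euler characteristic $4$, so its $H$ is zero. Boyer \cite{Boyer} proved that a homeomorphism between the boundaries of two compact, simply connected, smooth $4$--manifolds with odd forms extends over them, provided that some isometry of the forms is compatible with it in the exact sequences of the pairs. Here we can take the boundary map on $H_2(T^3)$ plus any isometry on $H$. Thus $V$ is homeomorphic, relative to the boundary, to $V^*\#(2n-2)\CP\#(10n-1)\CPb$.

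Let $X^*$ be the smooth manifold built like $X'_0$ with $V^*$ in place of $V$. It does not depend on $n$. We have shown that $X'_0$ is homeomorphic to $X^*\# p'\CP\# q'\CPb$, where $p'$ and $q'$ tend to infinity with $n$. As before, $X^*$ has a degree one map to the aspherical manifold $M_0\times S^1$ which is an isomorphism on $\pi_1$.

Kreck's stable classification \cite{Kreck} applies to closed, oriented, smooth $4$--manifolds with fundamental group $G$ and non-spin universal cover. If two of them have the same signature and the same class in $H_4(G)$, then they become diffeomorphic, compatibly with the identifications of $\pi_1$, after adding copies of $S^2\times S^2$. Apply this to $X^*$ and $M_0\times S^1$, having first added projective planes to make both non-spin and equalize the signatures. Since $\CP\#(S^2\times S^2)=2\CP\#\CPb$, the manifold $X^*\# p'\CP\# q'\CPb$ is diffeomorphic to some $(M_0\times S^1)\# p\CP\# q\CPb$ for all large $p'$ and $q'$.
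$\Box$

\medskip
\textbf{Proof of Theorem~\ref{T:Large}:} Fix $n$ as in Lemma~\ref{L:Homeo}. Let $g\geq1$, and let $M$ be a finite cover of $M_0$ for which Lemma~\ref{L:Neck} holds with $k=6g+2$ and $r=g$. Suppose that $X'_M$ has a Morse $2$--function of fiber genus at most $g$. Theorem~\ref{T:Essential} gives an embedded surface $\Sigma\subset X'_M$, of genus at most $g$ and with trivial normal bundle, together with $F$ and $\gamma$. Lemma~\ref{L:Neck} gives $F^+$ and planes $\Pi_0,\dots,\Pi_r$, which we regard as lying in $N=\HH^3/F^+$. Put $e_j=\gamma\cdot\Pi_j\neq0$. We will show that $\Sigma$ has genus greater than $r$.

The first step is to pass to a finite cover in which $\Sigma$ meets each of $r+1$ walls only over a disk. Lift $\rho|_\Sigma$ to $N\times S^1$. Its image is compact, so it meets $\Pi_j\times D^2$ only over the interior of some disk $D_j\subset\Pi_j$. Choose a larger disk $D_j^+\subset\Pi_j$ containing a marked point outside $D_j$. Let $K\subset N$ be a compact set containing the disks $D_j^+$ and the projection of $\Sigma$. Enlarge it to meet every lifted wall whose product neighborhood meets the image of $\Sigma$.

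Write $\Gamma=\pi_1(M)$, and let $G_j$ be the stabilizer in $\Gamma$ of the plane $\Pi_j\subset\HH^3$. It is quasiconvex. Quasiconvex subgroups of $\Gamma$ are closed in the profinite topology by Agol \cite{Agol}, and hence so are products of two of them by Minasyan \cite{Minasyan}. Only finitely many images in $N$ of $\Gamma$--translates of $\Pi_j$ meet $K$. Those other than $\Pi_j$ come from elements outside $F^+G_j$. Likewise, embedding $K$ in an intermediate cover only requires excluding finitely many elements outside $F^+$. So we can choose a normal subgroup $\Gamma'$ of finite index in $\Gamma$ such that $M_1=\HH^3/F^+\Gamma'$ has two properties. First, $K$ embeds in $M_1$. Second, if $S_j$ is the wall of $M_1$ covered by $\Pi_j$, then $\Pi_j$ is the only component of the preimage of $S_j$ in $N$ which meets $K$. In particular the walls $S_0,\dots,S_r$ are distinct.

The surface $\Sigma$ lifts to an embedded surface in $X_1=X'_{M_1}$. Let $Z_j\subset X_1$ be the part replacing $S_j\times D^2$, and let $\hat Z_j=Z_j\cup(S_j\times D^2)$. The latter is a finite cover of one of the manifolds $\hat Z$, so it carries forms $\omega_\pm$ and a cycle $\Theta_j$ satisfying \eqref{E:Chern}. The part of $\Sigma$ in $Z_j$ lies over the disk $D_j$. Therefore each $Z_j$ contains a copy $V_j$ of $V$ which misses $\Sigma$.

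A horizontal surface of $\Theta_j$ is isotopic in $Z_j$ to a parallel copy of $S_j$ in $\partial Z_j$. So its intersection number with $\Sigma$ is $\pm e_j$, with a sign independent of the surface. Each vertical surface lies over a point in the complement of the preimage of $U$ in $S_j$. Every component of that complement has essential boundary, and so is not contained in $D_j^+$. We may therefore slide the vertical surfaces off $D_j^+$ without crossing the lifts of $Y$. They are then disjoint from $\Sigma$.

The second step is to detach $Z_1,\dots,Z_r$. Let $X_2$ be obtained from $X_1$ by putting back $S_j\times D^2$ in place of $Z_j$ for $1\leq j\leq r$. It is the symplectic sum of $M_1\times S^1$ with the manifolds belonging to the remaining walls, and it contains $V_0$. We claim that $\Sigma$ embeds, together with a neighborhood, in the connected sum
$$X_2\#\hat Z_1\#\cdots\#\hat Z_r.$$

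Let $E$ be the complement in $X_1$ of the interiors of $Z_1,\dots,Z_r$. Then $\Sigma$ lies in the manifold obtained by gluing each $Z_j$ to $E$ only along the solid torus $D_j\times S^1$. Choose a small disk $d_j\subset D_j^+-D_j$ and attach the $2$--handle $d_j\times D^2$ to $Z_j$. The core of the solid torus $D_j\times S^1$ is parallel to the attaching circle. So it bounds a disk in the new boundary, and this disk induces its product framing. The solid torus is thus a $0$--framed unknot in a $3$--ball in $\partial(Z_j\cup d_j\times D^2)$. Split off a collar of this ball as a boundary summand $B^4$. Gluing $B^4$ to $E$ along a $0$--framed unknot is the same as attaching the $2$--handle $D_j\times D^2$. The manifold containing $\Sigma$ has therefore become the boundary connected sum of
$$E\cup\bigcup_{j=1}^r(D_j\times D^2)\subset X_2$$
with the manifolds $Z_j\cup(d_j\times D^2)\subset\hat Z_j$. This proves the claim.

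These changes take place in thin neighborhoods of the sets $D_j^+\times D^2$. So $\Sigma$ still misses the $V_j$ and the vertical surfaces, and it meets the horizontal surfaces as before.

The third step is to trade the connected sum for a symplectic sum. Choose $r$ disjoint regular elliptic fibers in $V_0$, and one in each of $V_1,\dots,V_r$. Let $W$ be the symplectic sum of $X_2$ with $\hat Z_1,\dots,\hat Z_r$ along these tori. The connected sum spheres cut $\Sigma$ into surfaces lying in $X_2$ and the $\hat Z_j$, which end in matching links on the boundaries of $r$ pairs of balls. These surfaces, these balls and the cycles $\Theta_j$ all lie in $W$. Join the two balls of each pair by an arc in $W$ which misses the surfaces and the cycles, and run the link along a neighborhood $B^3\times I$ of the arc. This reassembles $\Sigma$ inside $W$, with the same normal bundle. So in $W$ we have
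$$\Sigma\cdot\Sigma=0,\qquad|\Sigma\cdot\Theta_j|=2|e_j|\geq2\quad(1\leq j\leq r).$$

In forming $W$ we may use either $\omega_+$ or $\omega_-$ on each $\hat Z_j$, since they agree on $V_j$. This gives $2^r$ symplectic forms on the same oriented manifold. By \eqref{E:Chern}, changing the $j$th sign changes the value of $c_1$ on $\Sigma$ by $\pm4e_j$, independently of the other signs. So two of the values differ by at least $4r$, and one of the forms has $|\langle c_1,\Sigma\rangle|\geq2r$.

Also $b^+(W)>1$, because $W$ contains untouched copies of $V$. By Taubes \cite{Taubes}, the first Chern class of each of these forms is a Seiberg--Witten basic class. The adjunction inequality \cite{KM,MST} says that a basic class takes a value of size at most $2g-2$ on a homologically essential surface of genus $g\geq1$ and square zero. Adding trivial handles to $\Sigma$ until it has genus $g$, we find that $2g-2\geq2r$. But $r=g$. This contradiction shows that $w(X'_M)>g$.
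$\Box$

\medskip
Note that the large fibers disappear under stabilization. Homeomorphic orientable $4$--manifolds are stably diffeomorphic \cite{GompfStable}. So Theorem~\ref{T:Small} applies to the connected sum of $X'_M$ with enough copies of $S^2\times S^2$, and its fiber genus drops to at most $g_0$. Note also that the supremum of $w$ over the covers coming from $M_0$ is finite for one smooth structure on $(M_0\times S^1)\# p\CP\# q\CPb$ and infinite for another.

The method has two limits. The fundamental group is used in an essential way in Theorem~\ref{T:Essential}, and the homeomorphism type in Theorem~\ref{T:Main} depends on $g$. We do not know whether $w$ is unbounded on the smoothings of one closed topological $4$--manifold, or whether it is unbounded on simply connected $4$--manifolds.

\end{document}
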